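# Heteroscedastic deconvolution with errors of arbitrary scale: minimax rates and exact constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delaigle and Meister (2008) found the minimax rate for density deconvolution with heteroscedastic errors, assuming that every error has a fixed positive probability of lying in a fixed interval. We determine the minimax risk up to constant factors, for every sample size, when the error scales are arbitrary. The rate depends on the concentration functions of the errors as well as on their characteristic functions, and it is attained by an explicit nonlinear estimator. Kernel estimators can be suboptimal: there are Laplace errors for which the minimax rate is polynomial but no kernel estimator is uniformly consistent. We also find the exact asymptotic minimax risk for broad classes of errors, including normal errors with arbitrary variances.

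## 1. Setting and previous results

We observe $Y_j=X_j+\varepsilon_j$ for $j=1,\dots,n$, where all the $X_j$ and $\varepsilon_j$ are independent. The $X_j$ have an unknown density $f$. The error $\varepsilon_j$ has a known law $\mu_j$, which may depend on $n$, with characteristic function $\varphi_j$. Write $g^{\rm ft}(t)=\int e^{itx}g(x)\,dx$ and $a(t)=(1+t^2)^{\beta/2}$. For $\beta,C>0$, let $\mathcal F$ be the class of densities on $\mathbb R$ with
$$\|f\|_{(\beta)}^2:=\int|f^{\rm ft}|^2a^2\le C,$$
and let
$$R=\inf_{\hat f}\sup_{f\in\mathcal F}\mathbb E\|\hat f-f\|_2^2 .$$

Let $R^{\rm ker}$ be the same infimum over *kernel estimators* $\hat f(x)=\sum_jk_j(x-Y_j)$, where the $k_j\in L_2$ are arbitrary deterministic functions. Put $S=\sum_j|\varphi_j|^2$. The estimator of Delaigle and Meister [6] is the kernel estimator with
$$k_j^{\rm ft}=w\,\overline{\varphi_j}/S\tag{1}$$
for a filter $w$.

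Their Condition C has two parts. The first restricts the scales: for fixed $\alpha,c_0>0$,
$$\mathbb P(|\varepsilon_j|\le\alpha)\ge c_0\quad\text{for all }j,n.\tag{C.1}$$
The second part, (C.2)–(C.5), requires positive decreasing envelopes with $\underline\varphi_j(t)\ge c_1\overline\varphi_j(c_2t)$. Beyond a fixed $t_0$ they satisfy $\underline\varphi_j\le|\varphi_j|\le\overline\varphi_j$ and $|\varphi_j'|\le\overline\varphi_j$, and on $[0,t_0]$ one has $|\varphi_j|\ge\underline\varphi_j(t_0)$.

The main theorem of [6] (Theorem 2.1) states that under Condition C, for $\beta>1/2$ and $C$ large enough,
$$R\asymp m_n^{-2\beta}\qquad\text{if}\qquad\sum_j\overline\varphi_j(m_n)^2\asymp m_n^{2\beta+1},\quad m_n\to\infty,\tag{2}$$
and that (1) attains this rate. Without (C.1), that paper gives a consistency criterion for symmetric stable errors of index at least 1 (Theorem 3.3), but no rate.

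Later heteroscedastic work treats adaptive wavelet estimators [5], unknown error laws [13] and regression. The recent regression results of Thiam [16] still assume Condition C. For a fixed error law, minimax theory has been extended to partial contamination [12] and to characteristic functions with zeros [2].

Exact constants are known in Gaussian sequence models [14, 4], in direct density estimation [10], and for identically distributed supersmooth errors, over periodic Sobolev classes [7] and over classes of infinitely smooth densities [3]. I know of no earlier general minimax rate without (C.1), and of no exact constant in the heteroscedastic model.

## 2. New results

Write $|E|$ for Lebesgue measure and define
$$\psi_j(t)=\min_{|s|\le t}|\varphi_j(s)|,\qquad p_j(L)=\mu_j([-L,L]),\qquad Q_j(L)=\sup_{|E|\le L}\mu_j(E).$$
The number $Q_j(L)$ is the singular mass of $\mu_j$ plus the integral over $[0,L]$ of the decreasing rearrangement of its density. So $Q_j$ is positive, nondecreasing and concave on $(0,\infty)$, and $Q_j(DL)\le DQ_j(L)$ for $D\ge1$.

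Fix $A\ge2$ and $\kappa\in(0,1]$. We use the following conditions on each $\mu_j$.

* **(H1)** If $t\ge A$ and $s\ge At$, then $\varphi_j'(s)$ exists and $|\varphi_j(s)|+|\varphi_j'(s)|\le A\psi_j(t)$.
* **(H2)** $Q_j(L)\le Ap_j(L)$ for all $L\ge A$, and $\psi_j(A)\le AQ_j(A)$.
* **(H3)** For some $\sigma_j\ge1$, which may be arbitrarily large,
$$Q_j(DL)\le AD^{1-\kappa}Q_j(L)\qquad(L\ge\sigma_j,\ D\ge1),$$
$$\psi_j(t)^2\le AD^{-1-\kappa}\psi_j(t/D)^2\qquad(t\ge1,\ 1\le D\le\sigma_j).$$

Section 3 shows that Condition C implies all three. They also hold for normal, Laplace, exponential, logistic, Student and symmetric stable errors of any scale, with constants independent of the scale. Different types may be mixed in one sample. Conditions (H1) and (H2) hold for every centred normal scale mixture.

Define
$$J(m)=\sum_{j=1}^n\frac{\psi_j(m)^2}{Q_j(m^{2\beta})}.$$
For $\Lambda\ge1$, with the convention $\sup\emptyset=1$, let
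$$m_\Lambda=\sup\{m\ge1:J(m)\ge\Lambda m^{2\beta+1}\},\qquad r_\Lambda=m_\Lambda^{-2\beta}.$$
The function $J$ is continuous and nonincreasing, so $r_\Lambda\le\Lambda^{2\beta/(2\beta+1)}r_1$. Define $m_{\rm DM}$ and $r_{\rm DM}$ like $m_1$ and $r_1$, with $\sum_j\psi_j(m)^2$ in place of $J(m)$. This is the rate in (2).

Constants implied by $\lesssim$ and $\asymp$ depend only on $\beta,C,A,\kappa$, and in examples on the fixed parameters of the example.

**Theorem 1.** Let $\beta>0$, $C>0$ and $n\ge1$.

(a) Under (H1) and (H2), $r_1\lesssim R\lesssim r_{\log(en)}$.

(b) Under (H1)–(H3), $R\asymp r_1$. The estimator (4) below attains this rate.

(c) Under (H1), $R^{\rm ker}\asymp r_{\rm DM}$.

(d) The logarithm in (a) is optimal. There is a sequence of models satisfying (H1) and (H2) with $A=2$ in which $R\gtrsim1$, although $r_{\Lambda_n}\to0$ whenever $\Lambda_n=o(\log n)$.

Under Condition C we have $r_1\asymp r_{\rm DM}$. Thus (b) and (c) contain (2) and extend it to all $\beta,C>0$. Without (C.1) the two rates can differ.

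**Example.** Let $\varepsilon_j$ be Laplace with scale $s_j\ge1$. For $m\ge1$ we have $\psi_j(m)^2\asymp(s_jm)^{-4}$, and $1/Q_j(L)\asymp1+s_j/L$. Hence
$$R\asymp\min\Big\{1,\ \Big(\sum_js_j^{-4}\Big)^{-\frac{2\beta}{2\beta+5}},\ \Big(\sum_js_j^{-3}\Big)^{-\frac{2\beta}{4\beta+5}}\Big\}.\tag{3}$$
The order of $R^{\rm ker}$ is the minimum of the first two terms only. For $s_j=j^{3/10}$ this gives $R\asymp n^{-\beta/(20\beta+25)}$, while $R^{\rm ker}\asymp1$.

We turn to exact constants. Suppose $S>0$ everywhere, as in [6]. Let $T>0$ be the unique solution of
$$\int\frac{a(t)\,(a(T)-a(t))_+}{S(t)}\,dt=C.$$
Define Pinsker's filter [14] and the associated risk by
$$w(t)=\Big(1-\frac{a(t)}{a(T)}\Big)_+,\qquad V=\frac1{2\pi}\int\frac wS .$$
One more property will be used. Every centred normal scale mixture has it.

* **(M)** $|\varphi_j|$ is nonincreasing on $[0,\infty)$, and $|\varphi_j'(s)|\le A|\varphi_j(t)|/(s-t)$ for $s>t\ge0$.

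**Theorem 2.** Fix $\beta,C,A$ and let $n\to\infty$. Assume (H1), $S>0$ and $r_{\rm DM}\to0$. Suppose one of the following holds.

(i) $\beta>1/2$, the family of all error laws is tight, and each $\mu_j$ satisfies either (M) or $|\varphi_j'|\le A|\varphi_j|$ on $[A,\infty)$.

(ii) Each $\mu_j$ satisfies (M), and $\max_j\mathbb P(V|\varepsilon_j|>\delta)\to0$ for every $\delta>0$.

(iii) $\varphi_j(t)=\exp(-|s_jt|^\nu)$, with $\nu\in(0,2]$ fixed and arbitrary $s_j\ge0$.

Then $R=(1+o(1))V$, and the estimator (1) with Pinsker's filter attains this value.

The scale $1/V$ in (ii) is the correct threshold. For Laplace errors with common scale $s$ and $V\to0$, Theorem 2 gives $R/V\to1$ when $sV\to0$. When $sV\to\infty$, (3) gives $R/V\to0$, because $V\asymp r_{\rm DM}$ (Section 7).

As in Theorem 2.1 of [6], the estimators are tuned using $\beta$. Pinsker's filter also uses $C$. No adaptivity is claimed.

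## 3. Checking the conditions

All the conditions remain true when $A$ is increased or $\kappa$ is decreased.

**Condition C.** For $t>t_0$ it gives $c_1\overline\varphi_j(c_2t)\le\psi_j(t)\le\overline\varphi_j(t)$. This implies (H1), and shows that $m_{\rm DM}\asymp m_n$ for the sequence in (2). By (C.1), $p_j(\alpha)$ and $Q_j(1)$ are bounded below. This gives (H2), (H3) with $\sigma_j=1$, and $r_1\asymp r_{\rm DM}$.

**Laws unimodal about 0.** By Khinchine's theorem, $\varepsilon_j$ is distributed as $U\Xi$, with $U$ uniform on $[0,1]$ and independent of $\Xi$. Therefore
$$Q_j(L)\le\mathbb E\min(1,L/|\Xi|)=p_j(L),\qquad|\varphi_j(2)|\le\mathbb E\min(1,1/|\Xi|)=p_j(1)\le Q_j(2).$$
So (H2) holds with $A=2$.

**Normal scale mixtures.** Let $\varphi_j(t)=\mathbb Ee^{-\rho t^2/2}$ with $\rho\ge0$ random. This class contains the Laplace, logistic, Student and symmetric stable laws. For $s>t\ge0$,
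$$\rho s\,e^{-\rho s^2/2}\le e^{-\rho t^2/2}\rho s\,e^{-\rho s(s-t)/2}\le e^{-\rho t^2/2}/(s-t).$$
So (M) holds with constant 1, and (H1) holds with $A=2$. These laws are unimodal, so (H2) holds too. The same conclusions hold for exponential laws, for which $|\varphi_j'(s)|\le|\varphi_j(s)|/s$.

**Scale families.** Let $\varepsilon_j$ be distributed as $s_j\xi$, with $s_j\ge0$ and $\xi$ fixed. Suppose $u^{1+\kappa}\psi_\xi(u)^2$ is comparable on $[1,\infty)$ to a nonincreasing function. This is true with $\kappa=1$ for each of the six families listed after (H3). Take $\sigma_j=\max(1,s_j)$.

For $L\ge\sigma_j$ we have $Q_j(L)\ge Q_\xi(1)>0$, which gives the first inequality of (H3). The second is trivial if $s_j\le1$. Otherwise it follows by comparing the arguments $s_jt/D\ge1$ and $s_jt$.

**Stable laws.** For the errors in Theorem 2(iii) and $m,L\ge1$,
$$1/Q_j(L)\lesssim1+s_j,\qquad\psi_j(2m)\le e^{-(2^\nu-1)s_j^\nu}\psi_j(m).$$
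Thus $J(2m)\lesssim\sum_j\psi_j(m)^2\le J(m)$, and Theorem 1 gives $R\asymp r_{\rm DM}$ for all scales. This supplies the rate in the setting of Theorem 3.3 of [6].

## 4. The upper bounds in Theorem 1(a) and (b)

A density can exceed $1/L$ only on a set of measure at most $L$. The variance of a kernel estimator may be spread over a much larger set, and thresholding removes the excess. Using integrability in this way is familiar from direct density estimation on the line [11, 15]. To avoid a logarithmic loss, we also cap the estimator by estimates of smoother majorants.

**Lemma 3.** Let $B,\Lambda\ge1$, $d,\lambda>0$ and $M=(2d+4)B$. Let $Z$ be a finite sum of independent centred variables, each bounded in absolute value by $b=B\lambda/\Lambda$. Put $v=\operatorname{Var}Z$ and $W=(|Z|-M\lambda)_+$. Then
$$\mathbb EW^2\le v\min\{1,\ 3(v/\lambda^2)^d\}.$$
If $v\le B\lambda^2/\Lambda$, then also $\mathbb EW^2\le ve^{-\Lambda}$.

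*Proof.* For $s>0$ we have $\mathbb Ee^{\pm sZ}\le e^u$, where $u=vs^2e^{sb}/2$. The identity $\cosh x-1=e^x(1-e^{-x})^2/2$ gives
$$\cosh(sZ)-1\ge e^{sM\lambda}(\cosh(sW)-1)\ge e^{sM\lambda}s^2W^2/2 .$$
Since $e^u-1\le ue^u$, it follows that $\mathbb EW^2\le v\exp(-sM\lambda+sb+u)$.

The bound $\mathbb EW^2\le v$ is trivial. If $0<v<\lambda^2$, put $y=\lambda^2/v$ and take $s=\log y/(2B\lambda)$. The exponent is then at most
$$-(d+2)\log y+\tfrac12\log y+\frac{(\log y)^2}{8\sqrt y}\le1-d\log y .$$
For the last claim take $s=1/b$. The exponent is at most $-4\Lambda+1+e\Lambda/2\le-\Lambda$. ∎

### The estimator

For (a), take $\Lambda=\log(en)$ and $\kappa=1$. For (b), take $\Lambda=1$. Set
$$m=m_\Lambda,\qquad L=m^{2\beta},\qquad\lambda=1/L=r_\Lambda .$$
If $\min(m,L)<A$, then $\lambda\gtrsim1$ and the zero estimator suffices. So assume $m,L\ge A$. Then $J:=J(m)\ge\Lambda mL$.

Give observation $j$ the weight $b_j=\psi_j(m)^2/Q_j(L)$, and discard those of weight zero. The weights sum to $J$. By (H2), $\psi_j(m)\le AQ_j(L)$.

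For (a), put $k^*=0$ and let $\mathcal J_0$ contain all remaining indices. For (b), let $\sigma\ge1$ be a median of the $\sigma_j$ with respect to the weights, and put
$$k^*=\lfloor\log_2\sigma\rfloor,\qquad\mathcal J_0=\{j:\sigma_j\le\sigma\},\qquad\mathcal J_k=\{j:\sigma_j\ge\sigma\}\quad(1\le k\le k^*).$$
In both cases every $\mathcal J_k$ has total weight at least $J/2$.

Fix an even Schwartz function $K$ with $1_{[-1/2,1/2]}\le K^{\rm ft}\le1_{[-1,1]}$. Fix an even integrable $G$ such that $G^{\rm ft}$ is supported in $[-1,1]$ and $G(x)\ge|K(y)|$ whenever $|y|\ge|x|$. A large multiple of the convolution of the Fejér density $(1-\cos x)/(\pi x^2)$ with the Cauchy density will do, since that convolution is at least $c/(1+x^2)$. Put
$$H_0(x)=mK(mx),\qquad H_k(x)=mG(2^{-k}mx)\quad(k\ge1).$$
Define real functions $H_{kj}$ by $H_{kj}^{\rm ft}=H_k^{\rm ft}/\varphi_j$ on $[-m,m]$, and $H_{kj}^{\rm ft}=0$ elsewhere. The estimator is
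$$F_k(x)=\frac{\sum_{j\in\mathcal J_k}b_jH_{kj}(x-Y_j)}{\sum_{j\in\mathcal J_k}b_j},\qquad\hat f=\Big(\min_{0\le k\le k^*}F_k-(M+1)\lambda\Big)_+,\tag{4}$$
with the constant $M$ chosen in Step 1.

### Step 1: means and variances

Let $U_k=\mathbb EF_k=H_k*f$, $Z_k=F_k-U_k$ and $v_k(x)=\operatorname{Var}F_k(x)$. Since $H_k\ge H_0$ and $f\in\mathcal F$,
$$U_k\ge U_0,\qquad\|U_k\|_1\lesssim2^k,\qquad\|U_0-f\|_2^2\lesssim\lambda.\tag{5}$$

The function $H_k^{\rm ft}$ is supported in $[-2^{-k}m,2^{-k}m]$ and is $O(2^k)$. So for $j\in\mathcal J_k$,
$$\|H_{kj}\|_\infty\lesssim\frac m{\psi_j(m)},\qquad\|H_{kj}\|_2^2\lesssim\frac{2^km}{\psi_j(2^{-k}m)^2}\lesssim\frac{2^{-\kappa k}m}{\psi_j(m)^2}.$$
For $k\ge1$ the last step uses (H3) and $2^k\le\sigma_j$. For any Borel set $E$,
$$\int_E\mathbb EH_{kj}(x-Y_j)^2dx=\int H_{kj}(u)^2\,\mathbb P(Y_j\in E-u)\,du\le\|H_{kj}\|_2^2\,Q_j(|E|).$$

Now use $m/J\le\lambda/\Lambda$ and $\psi_j(m)\le AQ_j(L)$. For some constant $B\ge1$, the independent centred summands of $Z_k(x)$ are bounded by $B\lambda/\Lambda$, and
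$$\int_Ev_k\le B\,2^{-\kappa k}\,\frac\lambda\Lambda\,\max_{j\in\mathcal J_k}\frac{Q_j(|E|)}{Q_j(L)},\qquad\int_{\mathbb R}v_0\lesssim\frac{nm}{J^2}\le n\lambda.\tag{6}$$
Take $d=2/\kappa$ and $M=(2d+4)B$. Lemma 3 then applies to $W_k=(|Z_k|-M\lambda)_+$ at every point.

We shall repeatedly use the following observation. If $\int_Ev\le c$ for all $E$ with $|E|\le l$, then $|\{v>c/l\}|\le l$.

### Step 2: a deterministic inequality

For $0\le k\le k^*$ let $\Omega_k=\{U_k>\lambda\}$. By (5), $|\Omega_k|\lesssim2^kL$. Let $\Omega_{k^*+1}$ be a deterministic set of measure at most $4^{k^*+1}L$, to be chosen in Step 4. We claim that
$$\|\hat f-f\|_2^2\lesssim\lambda+\sum_{k=0}^{k^*}\int_{\Omega_0\cup\Omega_{k+1}}W_k^2+\int_{\mathbb R\setminus\Omega_{k^*+1}}W_0^2.\tag{7}$$

By (5), $U_0-\max_k|Z_k|\le\min_kF_k\le U_0+|Z_0|$. On $\Omega_0$, where $U_0>0$, this gives
$$|\hat f-U_0|\le(2M+1)\lambda+\max_kW_k .$$
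Since $\lambda^2|\Omega_0|\lesssim\lambda$ and $\|U_0-f\|_2^2\lesssim\lambda$, the loss on $\Omega_0$ obeys (7).

Off $\Omega_0$ we use $(\hat f-f)^2\le\hat f^2+f^2$. There, either $f\le2\lambda$ or $f\le2(f-U_0)$. Hence $\int_{\Omega_0^c}f^2\le2\lambda+4\|f-U_0\|_2^2\lesssim\lambda$.

To bound $\hat f$, note that $\hat f\le W_k$ off $\Omega_k$ for every $k\le k^*$. Each point of $\Omega_{k^*+1}\setminus\Omega_0$ lies in some $\Omega_{k+1}\setminus\Omega_k$, and there we use $W_k$. At the other points outside $\Omega_0$ we use $W_0$. This proves (7).

### Step 3: the sum in (7)

By (6), the set $\{v_k>B2^{-\kappa k}\lambda^2\}$ has measure at most $L$. The integral of $\mathbb EW_k^2\le v_k$ over it is therefore at most $B2^{-\kappa k}\lambda$. Off this set, Lemma 3 gives
$$\mathbb EW_k^2\lesssim\lambda^22^{-\kappa k(d+1)}=\lambda^24^{-k}2^{-\kappa k}.$$
Since $|\Omega_0\cup\Omega_{k+1}|\lesssim4^kL$, the $k$th term has expectation $\lesssim2^{-\kappa k}\lambda$. So the sum has expectation $\lesssim\lambda$, whatever the value of $k^*$.

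### Step 4: the last term in (7)

For (a), take $\Omega_1=\{v_0>B\lambda^2/\Lambda\}$, which has measure at most $L$. By Lemma 3 and (6), the expectation of the last term is at most $e^{-\Lambda}\int v_0\lesssim\lambda$.

For (b), let $D\ge\sigma^2$ and $j\in\mathcal J_0$. Since $\sigma L\ge\sigma_j$, (H3) and concavity give
$$Q_j(DL)\le A(D/\sigma)^{1-\kappa}Q_j(\sigma L)\le AD(D/\sigma)^{-\kappa}Q_j(L)\le AD^{1-\kappa/2}Q_j(L).$$
By (6), the set $E_D=\{v_0>AB\lambda^2D^{-\kappa/2}\}$ therefore has measure at most $DL$. Take $\Omega_{k^*+1}=E_{\sigma^2}$.

Apart from points where $v_0=0$, the complement of this set is covered by the sets $E_{2D}\setminus E_D$ with $D=2^i\sigma^2$, $i\ge0$. Lemma 3 gives
$$\int_{E_{2D}\setminus E_D}\mathbb EW_0^2\lesssim DL\,\lambda^2D^{-\kappa(d+1)/2}=\lambda D^{-\kappa/2}.$$
These bounds sum to $O(\lambda)$. In both cases, $\mathbb E\|\hat f-f\|_2^2\lesssim\lambda=r_\Lambda$. ∎

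## 5. A general lower bound

One inequality yields the minimax lower bounds in both theorems. When all $p_j(\ell)$ are positive, put
$$\Phi(s,\ell)=\sum_j\frac{|\varphi_j(s)|^2+\ell^{-2}|\varphi_j'(s)|^2}{p_j(\ell)}.$$

**Proposition 4.** For each $\eta\in(0,1)$ there is $\delta=\delta(\eta,\beta,C)>0$ with the following property. Let $\ell\ge1$. Let $I_k\subset(0,\infty)$ be finitely many compact intervals with disjoint interiors. Suppose that on $I_k$ the $\varphi_j$ are differentiable and $\Phi(\cdot,\ell)\le\Phi_k<\infty$. Let $e_k>0$, and assume
$$\ell|I_k|\ge1,\qquad\sum_k\sqrt{\ell e_k}\le\delta,\qquad2\pi\sum_ke_k\max_{I_k}a^2\le(1-\eta)C.\tag{8}$$
Then
$$R\ge\sum_k\Big(\frac1{e_k}+\frac{\pi\Phi_k}{|I_k|}\Big)^{-1}-\eta\sum_ke_k .$$

The proof uses the van Trees inequality [9]. In a regular one-parameter model with Fisher information at most $\mathcal I$, and with a compactly supported $C^1$ prior density of Fisher information $\mathcal I_0$, every estimator has Bayes quadratic risk at least $1/(\mathcal I+\mathcal I_0)$. Its use for ellipsoids follows [1]. Spreading out the base density follows [10], and giving it Cauchy tails follows [8, 6].

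*Proof.* Choose $\zeta\in(0,1)$ with $(1+\zeta)^{-5}\ge1-\eta/2$. In this proof $c$ denotes positive constants depending only on $\zeta$. Fix three objects.

* A real Schwartz function $g$ with orthonormal integer translates and with $g^{\rm ft}$ supported in $[-(1+\zeta)\pi,(1+\zeta)\pi]$. A Meyer scaling function has these properties.
* A density $q$ with $\|q\|_{(\beta)}<\infty$, $q(x)\ge c/(1+x^2)$, and $q\ge1/(2+2\zeta)$ on $[-1-\zeta/2,1+\zeta/2]$. Mix a smooth, nearly uniform density with a small amount of the Cauchy density.
* A $C^1$ prior density supported in some $[-b,b]$, with second moment 1 and Fisher information at most $1+\zeta$. Smoothly truncate and rescale the normal density.

Put $L=\Gamma\ell$ and $q_L(x)=q(x/L)/L$. We shall take $\Gamma$ large, depending only on $\eta,\beta,C$, and then take $\delta$ small.

**The prior.** Let $\omega_k$ be the midpoint of $I_k$, and let $u_k=|I_k|/(2\pi(1+\zeta))$. Then $u_kL\ge\Gamma/(4\pi)$. Let $\mathcal H_k$ consist of the functions
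$$\sqrt{2u_k}\,g(u_kx-i)\cos\omega_kx,\qquad\sqrt{2u_k}\,g(u_kx-i)\sin\omega_kx\qquad(i\in\mathbb Z,\ |i|\le u_kL).$$
For such a function $h$ write $x_h=i/u_k\in[-L,L]$.

The Fourier transform of $h\in\mathcal H_k$ is supported in $I_k\cup(-I_k)$. So $\int h=0$, and different families are orthogonal. Each family is orthonormal, because a product $g(u_kx-i)g(u_kx-i')$ has spectrum in $[-|I_k|,|I_k|]$, while $2\omega_k>|I_k|$. For large $\Gamma$,
$$N_k:=\#\mathcal H_k\ge4u_kL-2\ge4u_kL/(1+\zeta).\tag{9}$$
Draw the $z_h$ independently from the prior, and put
$$\theta_h=\sqrt{e_k/N_k}\,z_h\quad(h\in\mathcal H_k),\qquad f_\theta=q_L+\sum_h\theta_hh .$$

**Positivity.** If $u_kL\ge1$ and $|i|\le u_kL$, then $1+x^2/L^2\le3(1+(u_kx-i)^2)$. The rapid decay of $g$ therefore gives
$$\sum_{|i|\le u_kL}|g(u_kx-i)|\le\frac c{1+x^2/L^2}\le cLq_L(x).$$
By (8) and (9),
$$|f_\theta-q_L|\le c\sum_k\sqrt{Le_k}\;q_L\le c\sqrt\Gamma\,\delta\,q_L .$$
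For small $\delta$, every $f_\theta$ is a density and $f_\theta\ge q_L/(1+\zeta)$.

**Fisher information.** We have $(q_L*\mu_j)(x)\ge p_j(\ell)\min_{|y|\le\ell}q_L(x-y)$. Take $\Gamma\ge4/\zeta$. If $|x-x_h|\le\zeta L/4$, the minimum is at least $1/(2L(1+\zeta))$. For other $x$ we use the Cauchy lower bound on $q$. Together these give
$$\frac1{(q_L*\mu_j)(x)}\le\frac{2L}{p_j(\ell)}\Big(1+\zeta+c\,\frac{(x-x_h)^2}{L^2}\Big).$$

Let $h\in\mathcal H_k$ and $\tilde h(t)=e^{-itx_h}h^{\rm ft}(t)$. Then $\int|\tilde h|^2=2\pi$ and $\int|\tilde h'|^2=2\pi\int(x-x_h)^2h^2\le c/u_k^2$. The function $\tilde h\varphi_j$ is Lipschitz with compact support, so Plancherel's identity gives
$$\int(x-x_h)^2(h*\mu_j)^2=\frac1{2\pi}\int|(\tilde h\varphi_j)'|^2\le\frac1\pi\int\big(|\tilde h'|^2|\varphi_j|^2+|\tilde h|^2|\varphi_j'|^2\big).$$
Also $\int(h*\mu_j)^2=(2\pi)^{-1}\int|\tilde h|^2|\varphi_j|^2$. Summing over $j$, we get for large $\Gamma$
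$$\sum_j\int\frac{(h*\mu_j)^2}{q_L*\mu_j}\le2L\Phi_k\Big(1+\zeta+\frac c{(u_kL)^2}+\frac c{\Gamma^2}\Big)\le2L\Phi_k(1+\zeta)^2 .$$
By (9), the Fisher information of the sample for $\theta_h$ therefore satisfies
$$\sum_j\int\frac{(h*\mu_j)^2}{f_\theta*\mu_j}\le2L\Phi_k(1+\zeta)^3\le(1+\zeta)^5N_k\frac{\pi\Phi_k}{|I_k|}.$$

The likelihood is positive and polynomial in $\theta_h$, with a bounded score of mean zero, so the model is regular. The prior information for $\theta_h$ is at most $(1+\zeta)N_k/e_k$. Apply the van Trees inequality to each $\theta_h$, conditionally on the others. For any estimators $\hat\theta_h$,
$$\mathbb E\sum_h(\hat\theta_h-\theta_h)^2\ge(1+\zeta)^{-5}\sum_k\Big(\frac1{e_k}+\frac{\pi\Phi_k}{|I_k|}\Big)^{-1}.\tag{10}$$

**Membership in $\mathcal F$.** We have $\|q_L\|_{(\beta)}^2\le\|q\|_{(\beta)}^2/\Gamma$, and
$$\|f_\theta-q_L\|_{(\beta)}^2\le2\pi\sum_k\frac{e_k\max_{I_k}a^2}{N_k}\sum_{h\in\mathcal H_k}z_h^2 .$$
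The right side has mean at most $(1-\eta)C$ and variance at most $b^4C^2/\min_kN_k\le cC^2/\Gamma$. By the triangle inequality and Chebyshev's inequality, $\mathbb P(f_\theta\notin\mathcal F)\le\eta/(8b^2)$ for large $\Gamma$.

**Conclusion.** Given $\hat f$, let $\hat\theta_h$ be $\langle\hat f-q_L,h\rangle$ clipped to $[-b\sqrt{e_k/N_k},\,b\sqrt{e_k/N_k}]$. By Bessel's inequality, $\sum_h(\hat\theta_h-\theta_h)^2\le\|\hat f-f_\theta\|_2^2$. The same sum is always at most $4b^2\sum_ke_k$. Hence the left side of (10) is at most
$$\sup_{f\in\mathcal F}\mathbb E\|\hat f-f\|_2^2+\frac\eta2\sum_ke_k .$$
The $k$th summand on the right of (10) is at most $e_k$, so the choice of $\zeta$ completes the proof. ∎

## 6. The rest of Theorem 1

**The lower bound in (a) and (b).** Let $m=\max(2m_1,A,A^{1/(2\beta)})$ and $\ell=m^{2\beta}$. Then $J(m)\le m\ell$. By (H1) and (H2), $\Phi(\cdot,\ell)\le A^3m\ell$ on $I_1=[Am,2Am]$.

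Apply Proposition 4 to this one interval, with $\eta=1/4$, $\Phi_1=A^3m\ell$ and $e_1=c/\ell$. For a small constant $c$, (8) holds and $\pi\Phi_1/|I_1|\le1/e_1$. Hence $R\ge e_1/2-e_1/4\gtrsim r_1$. ∎

**Proof of (c).** For a kernel estimator put $z=\sum_jk_j^{\rm ft}\varphi_j$. By Plancherel's identity,
$$2\pi\,\mathbb E\|\hat f-f\|_2^2=\int\Big(|1-z|^2|f^{\rm ft}|^2+\sum_j|k_j^{\rm ft}|^2\big(1-|\varphi_jf^{\rm ft}|^2\big)\Big).\tag{11}$$
For the estimator (1) with a real filter $w$, this gives, as in [6],
$$2\pi\sup_{f\in\mathcal F}\mathbb E\|\hat f-f\|_2^2\le C\sup_t\frac{(1-w(t))^2}{a(t)^2}+\int\frac{w^2}S.\tag{12}$$
If $m_{\rm DM}>1$, the indicator of $[-m_{\rm DM},m_{\rm DM}]$ gives $R^{\rm ker}\lesssim r_{\rm DM}$. If $m_{\rm DM}=1$, use the zero estimator.

Conversely, let $m=A\max(A,2m_{\rm DM})$. By (H1), $S(t)\lesssim m^{2\beta+1}$ for $t\ge m$. Let $q$ now be the Fejér density, let $L=\Gamma m^{2\beta}$, and put
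$$f_\omega(x)=L^{-1}q(x/L)(1+\cos\omega x),\qquad m\le\omega\le4m .$$
For $\Gamma\ge1$ these are densities with $\|f_\omega\|_{(\beta)}^2\lesssim1/\Gamma$. So they lie in $\mathcal F$ for a large constant $\Gamma$.

For $t\in[2m,3m]$ we have $f_\omega^{\rm ft}(t)=\frac12(1-L|t-\omega|)_+\le\frac12$. The average of its square over $\omega$ is $1/(18mL)$. Moreover $|z|^2\le S\sum_j|k_j^{\rm ft}|^2$. So on $[2m,3m]$ the integrand of (11), averaged over $\omega$, is
$$\gtrsim m^{-2\beta-1}\big(|1-z|^2+|z|^2\big)\ge\tfrac12m^{-2\beta-1}.$$
Integrating gives $R^{\rm ker}\gtrsim m^{-2\beta}\asymp r_{\rm DM}$. ∎

**Proof of (d).** Define $N>1$ by $n=cN\log N$, where $c$ is a small constant, and take $n$ large. Let every error have the law
$$\mu=N^{-1}\delta_0+(1-N^{-1})\,\mathcal N(0,N^2).$$
This is a normal scale mixture, so (H1) and (H2) hold with $A=2$. We have $\psi_j\ge1/N$, and $Q_j(L)\le2L/N$ for $L\ge1$. Thus $J(m)\gtrsim m^{-2\beta}\log n$, and $r_{\Lambda_n}\to0$ whenever $\Lambda_n=o(\log n)$.

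By dilation, $\mathcal F$ contains a smooth density $f_0$ supported in some $[0,b]$. The densities $f_i=f_0(\cdot-ib)$, $0\le i<\sqrt N$, lie in $\mathcal F$ and are at mutual $L_2$ distance $\sqrt2\|f_0\|_2$. Let $g$ be the $\mathcal N(0,N^2)$ density. By the triangle inequality in $L_2(1/g)$,
$$\chi^2(f_i*\mu\,\|\,g)\le\frac2{N^2}\int\frac{f_i^2}g+2\sup_{|x|\le2b\sqrt N}\big(e^{x^2/N^2}-1\big)\le\frac{c'}N,$$
where $c'$ depends only on $f_0$.

Take $c=1/(4c')$. The Kullback–Leibler divergence of each sample law from $g^{\otimes n}$ is then at most $\frac14\log N$. There are at least $\sqrt N$ hypotheses. By Fano's inequality, any rule for identifying $i$ has average error probability at least $1/3$ for large $N$. Hence $R\gtrsim1$. ∎

## 7. Proof of Theorem 2

**Upper bound.** Put $\tau=(a(T)/a-1)_+/S$. The definitions of $T$ and $w$ give
$$\int\tau a^2=C,\qquad\frac wS=\frac\tau{1+S\tau}=\frac{a\tau}{a(T)},\qquad\frac C{a(T)^2}=\int\frac{w(1-w)}S.\tag{13}$$
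By (12) and the last identity, the maximal risk of (1) with Pinsker's filter is at most $V$.

By (13), $2\pi V\le C$, and $2\pi V\le\int_{-m}^mS^{-1}+Cm^{-2\beta}$ for every $m>0$. So $V\lesssim r_{\rm DM}$. Since $V\ge R^{\rm ker}$, Theorem 1(c) gives $V\asymp r_{\rm DM}\to0$. Also $C/a(T)^2\le2\pi V$, so $T\to\infty$.

**Low frequencies.** For large $n$, (H1) gives $S(s)\le A^2S(t)$ whenever $0\le t\le T/(4A)$ and $s\ge T/4$. On $[T/4,T/2]$ we have $w\gtrsim1$. Therefore $1/S(t)\lesssim V/T$ for $0\le t\le T/(4A)$. So there is a constant $c_*$ such that, for $0<\gamma\le1/(4A)$,
$$\frac1\pi\int_{\gamma T}^T\frac wS\ge(1-c_*\gamma)V.\tag{14}$$
Taking a small fixed $\gamma$ and using $w/S\le\tau$ and $\int\tau a^2=C$, we also obtain $V\lesssim T^{-2\beta}$.

**Choice of scales.** We claim that there are $\ell\ge1$ and $\Delta>0$, depending on $n$, such that for large $n$
$$\ell\Delta\ge1,\qquad\Delta/T\to0,\qquad\ell VT/\Delta\to0,\tag{15}$$
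and, uniformly over $A\le t\le2T$ and $t+\Delta\le s\le t+3\Delta$,
$$\Phi(s,\ell)\le(1+o(1))S(t).\tag{16}$$
Observe first that if $\mu_j$ satisfies (M), its term in $\Phi(s,\ell)$ is at most
$$\frac{1+A^2(\ell\Delta)^{-2}}{p_j(\ell)}\,|\varphi_j(t)|^2.\tag{17}$$

*Case (i).* Since $\beta>1/2$, we have $VT\to0$. Take $\ell=(VT)^{-1/2}$ and $\Delta=\ell^{-1/2}$. Then (15) holds and $\ell\Delta\to\infty$. By tightness, $\min_jp_j(\ell)\to1$. For laws satisfying (M), use (17). For the others, Grönwall's inequality gives $|\varphi_j(s)|\le e^{3A\Delta}|\varphi_j(t)|$, so the numerator of the $j$th term is at most $(1+A^2\ell^{-2})e^{6A\Delta}|\varphi_j(t)|^2$. This proves (16).

*Case (ii).* By a diagonal argument, choose $\ell\to\infty$ with $\ell V\to0$ and $\min_jp_j(\ell)\to1$. Take $\Delta=\max(1,T\sqrt{\ell V})$. Then (15) holds, and (17) gives (16).

*Case (iii).* Take $\ell=V^{-1/2}$ and $\Delta=T/\log T$. Then (15) follows from $V\lesssim T^{-2\beta}$. For indices with $s_j\le\sqrt\ell$, we have $p_j(\ell)\to1$ uniformly, and (17) applies.

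For indices with $s_j>\sqrt\ell$, we have $1/p_j(\ell)\lesssim s_j$. For large $n$, $(t+\Delta/2)^\nu-t^\nu\ge1$ throughout $[A,2T]$. Applying (M), with constant 1, at the point $t+\Delta/2$ gives
$$|\varphi_j(s)|^2+|\varphi_j'(s)|^2\le2|\varphi_j(t+\Delta/2)|^2\le2e^{-2s_j^\nu}|\varphi_j(t)|^2 .$$
Since $\sup_{x>\sqrt\ell}xe^{-2x^\nu}\to0$, (16) follows.

**Lower bound.** Fix a small $\gamma>0$ and $\eta\in(0,1/2)$. Cover $[\gamma T,T]$ by the fewest consecutive closed intervals $\tilde I_k$ of length $\Delta$, starting at $\gamma T$. For large $n$ there are at most $2T/\Delta$ of them, and they lie in $[A,2T]$. Put
$$I_k=\tilde I_k+2\Delta,\qquad S_k=\min_{\tilde I_k}S,\qquad\tilde e_k=\frac1\pi\int_{\tilde I_k}\tau,\qquad e_k=(1-2\eta)\tilde e_k .$$
By (16), we may take $\Phi_k=(1+o(1))S_k$, uniformly in $k$.

We check (8). Its first condition is part of (15). On $[\gamma T,\infty)$, (13) gives $\tau\le\gamma^{-\beta}w/S$, so $\sum_ke_k\le\gamma^{-\beta}V$. By the Cauchy–Schwarz inequality and (15),
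$$\Big(\sum_k\sqrt{\ell e_k}\Big)^2\le2\gamma^{-\beta}\,\ell VT/\Delta\to0 .$$
Since $\Delta/T\to0$, we have $\max_{I_k}a^2\le(1+o(1))\min_{\tilde I_k}a^2$ uniformly in $k$. By (13), therefore, $2\pi\sum_ke_k\max_{I_k}a^2\le(1-2\eta+o(1))C$. So (8) holds for large $n$.

The function $x\mapsto x/(1+S_kx)$ is concave on $[0,\infty)$. Jensen's inequality and (13) give
$$\Big(\frac1{\tilde e_k}+\frac{\pi S_k}\Delta\Big)^{-1}\ge\frac1\pi\int_{\tilde I_k}\frac\tau{1+S_k\tau}\ge\frac1\pi\int_{\tilde I_k}\frac wS .$$
Proposition 4 and (14) now yield
$$\liminf_{n\to\infty}R/V\ge(1-2\eta)(1-c_*\gamma)-\eta\gamma^{-\beta}.$$
Let $\eta\to0$ and then $\gamma\to0$. ∎
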